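\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\strat}{\mathcal{S}\mathit{trat}}
\newcommand{\pstrat}{\mathcal{S}\mathit{et}^{t\Delta^{\mathrm{op}}}}
\newcommand{\spstrat}{s\mathcal{S}\mathit{et}^{t\Delta^{\mathrm{op}}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Real}{Real}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\id}{id}

\title[The model structures for $n$-complicial sets]{A short construction of the model structures for $n$-(pre)complicial sets and spaces}
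\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ozornova and Rovelli that $n$-complicial sets are the fibrant objects of a cartesian model structure on stratified simplicial sets. The combinatorial input consists of two lemmas, both proved here. The first says that markings in an internal hom are detected at vertices, and it treats the thinness, triviality and saturation conditions all at once. The second treats complicial horns. We also recover the Quillen equivalent model structures on prestratified simplicial sets and spaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In the nerve of a higher category, a simplex may stand for an arbitrary cell or for a witness of a composition. Following Roberts and Street, one tells the two apart by marking the witnesses, and so obtains a \emph{stratified simplicial set}. Verity \cite{Ver} developed the homotopy theory of those stratified simplicial sets in which suitably marked horns have fillers and marked simplices are closed under composition. Two further conditions lead to the \emph{$n$-complicial sets}: all simplices above dimension $n$ are marked (triviality), and all equivalences are marked (saturation). These objects model $(\infty,n)$-categories, by work of Loubaton \cite{Lou}.

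The model structure for $n$-complicial sets was described by Riehl \cite{Rie}, following ideas of Verity, and was established by Ozornova and Rovelli \cite[Theorem 1.25]{OR}. The purpose of this note is to give a simpler proof of their result, which appears below as Theorem~\ref{thm:strat}.

\begin{thmA}
Let $n\ge0$. The monomorphisms are the cofibrations, and the $n$-complicial sets are the fibrant objects, of a cartesian, left proper and combinatorial model structure on the category $\strat$ of stratified simplicial sets.
\end{thmA}

The difficulty lies in showing that the pushout-product of an elementary anodyne extension with a generating monomorphism is anodyne. There are four families of the former and two of the latter, hence eight cases. The four cases involving horn and thinness extensions are due to Verity \cite[Lemma 72]{Ver}, and were revisited by Riehl--Verity \cite[Appendix D]{RV} and Henry \cite{Hen}. The other four are the subject of four separate lemmas in \cite[Appendix B]{OR}. We know of no other route, and recent work such as \cite{ORW} still refers to this one.

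We use none of these results. Our starting point is that three of the four families consist of \emph{entire} inclusions, which add markings but no simplices, and that nothing else about them matters. Lemma~\ref{lem:entire} shows that the pushout-product of \emph{any} entire inclusion with an inclusion that is bijective on vertices is anodyne. It is proved by contracting a simplex to its initial vertex, one vertex at a time. This settles six of the eight cases, without ever looking at the shape of a saturation extension. Lemma~\ref{lem:horn} settles the two horn cases by a single induction, in which the last marking to be checked comes from a count of dimensions.

These lemmas allow us to apply Cisinski's existence theorem to presheaves on Verity's category $t\Delta$, and we obtain Theorem A by restricting to $\strat$. Thus a single existence theorem gives both Theorem A and the second result of \cite{OR}, which is contained in Theorems~\ref{thm:pstrat} and~\ref{thm:strat}.

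\begin{thmB}
Let $n\ge0$. The $n$-precomplicial sets are the fibrant objects of a cartesian model structure on the category $\pstrat$ of prestratified simplicial sets. The reflector onto $\strat$ is a left Quillen equivalence.
\end{thmB}

The third result of \cite{OR} follows by formal arguments, which we give in Theorems~\ref{thm:spaces} and~\ref{thm:QE}.

\begin{thmC}
Let $n\ge0$. The $n$-precomplicial spaces are the fibrant objects of a cartesian model structure on the category $\spstrat$ of prestratified simplicial spaces. It is related to the model structure of Theorem B by a Quillen equivalence in each direction.
\end{thmC}

The proof of Theorems A and B consists of Section~\ref{sec:sets} and Appendix~\ref{app:anodyne}, and the only theorem it quotes is Cisinski's. The general facts on model categories that we use are stated in Appendix~\ref{app:tools}.

\subsection*{The case $n=\infty$ and other variants}
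All proofs remain valid when the triviality and saturation extensions are replaced by an arbitrary set of entire inclusions of stratified simplicial sets. In particular they cover $n=\infty$, saturation with joins on both sides, and Verity's model structures without saturation.

\subsection*{Sources of the arguments}
The pairing of simplices in Lemma~\ref{lem:horn} is the one that Moss \cite[\S2]{Mos} uses for unmarked simplicial sets; what we add is the treatment of the markings. Lemma~\ref{lem:entire} is a complicial form of the familiar principle that invertibility of a natural transformation is tested on components. We have not found it in the literature, but simplices whose two components are degenerate at adjacent places, which drive its proof, are a standard device of Verity and are also used in \cite[Appendix B]{OR}. Lemma~\ref{lem:unit}, the retract in Lemma~\ref{lem:moves}, and the Reedy structure on $t\Delta$ come from \cite{OR}, and are reproved here. The adjunctions of Section~\ref{sec:spaces} go back to Joyal--Tierney \cite{JT} and Ara \cite{Ara}, and the way we check there that a localization is cartesian is that of Rezk \cite{Rez}.

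\section{The model structures on (pre)stratified simplicial sets}
\label{sec:sets}

In this section we recall the definitions and deduce Theorems A and B from the two lemmas of Appendix~\ref{app:anodyne}. We fix $n\ge0$ throughout.

\subsection{Stratified and prestratified simplicial sets}

\begin{defn}
A \emph{stratified simplicial set} is a simplicial set together with a set of \emph{marked} simplices, containing every degenerate simplex and no vertex. The morphisms of $\strat$ are the simplicial maps that preserve marked simplices. An inclusion is \emph{entire} if it is bijective on simplices.
\end{defn}

A simplex $(x,y)$ of a product is marked exactly when $x$ and $y$ both are. We regard a simplicial set $S$ as stratified by marking only its degenerate simplices, and write $S^\sharp$ when all simplices of positive dimension are marked. For $m\ge1$, marking the top simplex of $\Delta[m]$ gives $\Delta[m]_t$.

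\begin{defn}
Let $t\Delta$ be the full subcategory of $\strat$ on the objects $\Delta[m]$ and $\Delta[m]_t$.\footnote{This is the definition in \cite[Observation 12]{Ver}. In \cite[\S1.1]{OR} the same category is described by generators and relations.} A \emph{prestratified simplicial set} is a presheaf on $t\Delta$.
\end{defn}

Concretely, a prestratified simplicial set is a simplicial set in which each simplex of positive dimension carries a set of \emph{labels}, and each degenerate simplex has a distinguished label. The following facts can be read off from this description.

\begin{itemize}
\item The category $\strat$ is the full subcategory of $\pstrat$ where each simplex has at most one label. It is closed under subobjects, products and filtered colimits. It has a reflector $R$, which identifies all labels on a simplex and preserves monomorphisms and finite products. Hence $\strat$ is locally presentable and closed under the internal homs $Z^X$ of $\pstrat$.
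\item Every monomorphism of $\pstrat$ is a transfinite composite of pushouts of maps in
\[
I=\{\partial\Delta[\ell]\to\Delta[\ell]\mid \ell\ge0\}\cup\{\Delta[\ell]\to\Delta[\ell]_t\mid \ell\ge1\}.
\]
Indeed, one adds the missing non-degenerate simplices by increasing dimension, and then the missing labels.
\item The pushout-product of inclusions $A\subseteq B$ and $K\subseteq L$ in $\pstrat$ is the inclusion
\[
(A\times L)\cup(B\times K)\subseteq B\times L.
\]
If $B$ and $L$ are stratified, then so is this union, and the inclusion is also the pushout-product in $\strat$.
\end{itemize}

\begin{lem}\label{lem:unit}
For every $X$ in $\pstrat$, the unit $\eta_X\colon X\to RX$ has the right lifting property with respect to all monomorphisms.
\end{lem}

\begin{proof}
It lifts against the first family in $I$ because it is bijective on simplices, and then against the second because it is surjective on labels.
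\end{proof}

\subsection{Complicial and precomplicial sets}

\begin{notn}
Let $m\ge1$ and $0\le k\le m$.
\begin{itemize}
\item We obtain $\Delta^k[m]$ from $\Delta[m]$ by marking every simplex whose vertices include $\{k-1,k,k+1\}\cap[m]$. The horn $\Lambda^k[m]$ inherits its marking from $\Delta^k[m]$.
\item For $m\ge2$, we obtain $\Delta^k[m]'$ from $\Delta^k[m]$ by marking those of the faces $d_{k-1}$ and $d_{k+1}$ that exist, and $\Delta^k[m]''$ by marking $d_k$ as well.
\item We obtain $\Delta[3]_{eq}$ from $\Delta[3]$ by marking the edges $02$ and $13$ and all simplices of dimension at least $2$.
\end{itemize}
In a join, the simplex $x\star y$ is marked when $x$ or $y$ is marked. We set $\Delta[-1]=\varnothing$.
\end{notn}

\begin{defn}\label{def:anodyne}
The set $\Lambda_n$ of \emph{elementary anodyne extensions} consists of
\begin{enumerate}
\item the \emph{horn extensions} $\Lambda^k[m]\to\Delta^k[m]$, for $m\ge1$ and $0\le k\le m$;
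\item the \emph{thinness extensions} $\Delta^k[m]'\to\Delta^k[m]''$, for $m\ge2$ and $0\le k\le m$;
\item the \emph{triviality extensions} $\Delta[m]\to\Delta[m]_t$, for $m>n$;
\item the \emph{saturation extensions} $\Delta[m]\star\Delta[3]_{eq}\to\Delta[m]\star\Delta[3]^\sharp$, for $m\ge-1$.
\end{enumerate}
A map is \emph{anodyne} if it lies in the closure of $\Lambda_n$ under pushouts, transfinite composites and retracts in $\pstrat$. An object of $\pstrat$ with the right lifting property with respect to $\Lambda_n$ is an \emph{$n$-precomplicial set}. If it is also stratified, it is an \emph{$n$-complicial set}.
\end{defn}

The maps in (2), (3) and (4) are entire. This is all we shall use about (3) and (4).

A \emph{homotopy} is a map $X\times\Delta[1]_t\to Z$. We write $[X,Z]$ for the set of maps $X\to Z$ modulo the equivalence relation generated by homotopy. A \emph{homotopy equivalence} is a map that is invertible up to this relation.

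\begin{defn}
A map $X\to Y$ in $\pstrat$ is a \emph{$\Lambda_n$-local equivalence} if $Z^Y\to Z^X$ is a homotopy equivalence for every $n$-complicial set $Z$.
\end{defn}

\subsection{The model structure for $n$-precomplicial sets}

\begin{thm}\label{thm:pstrat}
There is a cofibrantly generated cartesian model structure on $\pstrat$ with
\begin{itemize}
\item the monomorphisms as cofibrations,
\item the $n$-precomplicial sets as fibrant objects, and
\item the $\Lambda_n$-local equivalences as weak equivalences.
\end{itemize}
\end{thm}

The theorem rests on the following proposition.

\begin{prop}\label{prop:key}
The pushout-product of an anodyne map and a monomorphism is anodyne.
\end{prop}

\begin{proof}
Since products preserve colimits in each variable, it suffices to consider $A\to B$ in $\Lambda_n$ and $K\to L$ in $I$. If $A\to B$ is a horn extension, apply Lemma~\ref{lem:horn}. Otherwise $A\to B$ is entire. If $K\to L$ is $\varnothing\to\Delta[0]$, the pushout-product is $A\to B$ itself. Every other map in $I$ is bijective on vertices, so Lemma~\ref{lem:entire} applies.
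\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pstrat}]
The two inclusions $\Delta[0]\to\Delta[1]_t$ are the horn extensions with $m=1$. By Proposition~\ref{prop:key}, Cisinski's Theorem~\ref{thm:cisinski} therefore applies to the interval $\Delta[1]_t$ and the set $\Lambda_n$. It gives a cofibrantly generated model structure with the stated cofibrations and fibrant objects, in which $f\colon X\to Y$ is a weak equivalence if and only if $[Y,Z]\to[X,Z]$ is bijective for all fibrant $Z$.

Let $Z$ be fibrant and $K$ arbitrary. By Proposition~\ref{prop:key} the functor $K\times-$ preserves anodyne maps, so $Z^K$ is fibrant. Moreover, there are natural bijections
\[
[X,Z^K]\cong[X\times K,Z]\cong[K,Z^X].
\]
Hence, if $f$ is a weak equivalence, then $f\times K$ is a weak equivalence, and $Z^Y\to Z^X$ is a homotopy equivalence by the Yoneda lemma. Conversely, if $Z^Y\to Z^X$ is a homotopy equivalence for all fibrant $Z$, taking $K=\Delta[0]$ shows that $f$ is a weak equivalence. It is enough to test stratified $Z$: by Lemma~\ref{lem:unit} the map $\eta_Z$ is a homotopy equivalence with a section, and in particular $RZ$ is fibrant. This identifies the weak equivalences.

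Finally, let $f\colon X\to Y$ be an acyclic cofibration and $K\to L$ a monomorphism. In the factorization
\[
X\times L\to(X\times L)\cup(Y\times K)\to Y\times L
\]
of the weak equivalence $f\times L$, the first map is a pushout of the acyclic cofibration $f\times K$. So the second map is an acyclic cofibration, and the model structure is cartesian.
\end{proof}

\subsection{The model structure for $n$-complicial sets and the Quillen equivalence}

\begin{thm}\label{thm:strat}
There is a cartesian, left proper and combinatorial model structure on $\strat$ with
\begin{itemize}
\item the monomorphisms as cofibrations,
\item the $n$-complicial sets as fibrant objects, and
\item the $\Lambda_n$-local equivalences as weak equivalences.
\end{itemize}
The reflector $R\colon\pstrat\to\strat$ is a left Quillen equivalence.
\end{thm}

\begin{proof}
Call a map of $\strat$ a cofibration, a fibration or a weak equivalence if it is one in $\pstrat$. The lifting, retract and two-out-of-three axioms are inherited. Given $X\to Y$ in $\strat$, take either of its two factorizations $X\xrightarrow{j}E\xrightarrow{g}Y$ in $\pstrat$, and apply $R$ to obtain $X\to RE\to Y$. By Lemma~\ref{lem:unit}, the map $\eta_E$ is a weak equivalence and has a section. So $Rj=\eta_E\,j$ is a monomorphism, acyclic if $j$ is, and $Rg$ is a retract of $g$. This proves the factorization axioms.

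By adjunction, $R$ carries sets of generating cofibrations and generating acyclic cofibrations of $\pstrat$ to such sets for $\strat$, so the model structure is combinatorial. It is left proper because all objects are cofibrant. It is cartesian because pushout-products of monomorphisms are the same in both categories.

The inclusion of $\strat$ preserves fibrations and acyclic fibrations. For $X$ in $\pstrat$ and $Y$ in $\strat$, a map $RX\to Y$ is a weak equivalence if and only if its composite with $\eta_X$ is one. Thus the adjunction is a Quillen equivalence.
\end{proof}

\section{The model structure on prestratified simplicial spaces}
\label{sec:spaces}

In this section we deduce Theorem C. No further combinatorics of markings is needed.

\subsection{Precomplicial spaces}

An object $X$ of $\spstrat$ can be viewed as a simplicial object $r\mapsto X_r$ of $\pstrat$. We write $p^*K$ for the constant simplicial object at $K$, and $i_0^*X=X_0$ for the right adjoint of $p^*$. For a simplicial set $S$, we write $q^*S$ for the constant presheaf on $t\Delta$ with value $S$. The mapping spaces are given by $\Map(X,W)_r=\operatorname{Hom}(X\times q^*\Delta[r],W)$.

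\begin{defn}
An \emph{$n$-precomplicial space} is an injectively fibrant object $W$ of $\spstrat$ such that $\Map(p^*B,W)\to\Map(p^*A,W)$ is a weak equivalence for every $A\to B$ in $\Lambda_n$.
\end{defn}

\begin{thm}\label{thm:spaces}
There is a cartesian model structure on $\spstrat$ with
\begin{itemize}
\item the monomorphisms as cofibrations,
\item the $n$-precomplicial spaces as fibrant objects, and
\item as weak equivalences, the maps that $\Map(-,W)$ sends to weak equivalences for all $n$-precomplicial spaces $W$.
\end{itemize}
Between fibrant objects, the weak equivalences are the levelwise ones.
\end{thm}

\begin{proof}
Take the left Bousfield localization of the injective model structure at $p^*\Lambda_n$, as in (M2) of Appendix~\ref{app:tools}. We only need to show that it is cartesian. Note that $p^*$ preserves colimits and products, and so sends anodyne maps to acyclic cofibrations.

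Let $W$ be fibrant and $A\to B$ in $\Lambda_n$. The injective fibration $W^{p^*B}\to W^{p^*A}$, evaluated at $T\in t\Delta$, is
\[
\Map(p^*(B\times T),W)\to\Map(p^*(A\times T),W).
\]
This is a weak equivalence by Proposition~\ref{prop:key}, so the fibration is acyclic. Applying $\Map(X,-)$ to it shows that $W^X$ is fibrant for every $X$. Hence $X\times-$ preserves weak equivalences, and we conclude as in the last paragraph of the proof of Theorem~\ref{thm:pstrat}.
\end{proof}

\subsection{The two Quillen equivalences}

Define
\[
\Real\colon\spstrat\to\pstrat,\qquad \Real X=\int^{r}X_r\times\Delta[r]^\sharp .
\]
Since $\Delta[r]^\sharp(T)=\Delta[r]_{\dim T}$ for $T\in t\Delta$, we have $(\Real X)(T)=X_{\dim T}(T)$. So $\Real$ preserves limits and colimits, and it has a right adjoint $\Sing$. We also have $\Real p^*K=K$ and $\Real q^*S=S^\sharp$.

\begin{thm}\label{thm:QE}
The adjunctions $p^*\dashv i_0^*$ and $\Real\dashv\Sing$ are Quillen equivalences between the model structures of Theorems~\ref{thm:pstrat} and~\ref{thm:spaces}.
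\end{thm}

We first show that they are Quillen pairs.

\begin{lem}\label{lem:quillen}
The functors $p^*$ and $\Real$ are left Quillen.
\end{lem}

\begin{proof}
Both preserve monomorphisms. The functor $i_0^*$ sends fibrations to maps with the right lifting property with respect to $\Lambda_n$. By Theorem~\ref{thm:cisinski} it preserves fibrations between fibrant objects, so $p^*$ is left Quillen by (M1).

To treat $\Real$, give $\Delta[m]$ degree $2m$ and $\Delta[m]_t$ degree $2m+1$. Let $t\Delta_+$ consist of the maps that are injective on vertices. Let $t\Delta_-$ consist of the identities and of the maps $T\to\Delta[r]$, with $r<\dim T$, that are surjective on vertices. A map outside $t\Delta_+$ factors uniquely through its image, taken with the minimal marking, so this is a Reedy structure. The sections of a non-identity map in $t\Delta_-$ are those of the underlying surjection in $\Delta$, so they exist and determine the map. The boundary inclusions of the representables are the maps in $I$. By (M3), the injective acyclic cofibrations are thus generated by the pushout-products of the maps in $p^*I$ with the maps $q^*(\Lambda^k[r]\to\Delta[r])$, where the horns are unmarked.

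The functor $\Real$ sends these generators to pushout-products of maps in $I$ with $\Lambda^k[r]^\sharp\to\Delta[r]^\sharp$. The latter map is anodyne by Lemma~\ref{lem:moves}: fill the horn and, if $r\ge2$, mark the new face. By Proposition~\ref{prop:key}, $\Real$ is left Quillen for the injective model structure. As it sends $p^*\Lambda_n$ to $\Lambda_n$, it is left Quillen for the localization by (M2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:QE}]
All objects are cofibrant, so $p^*$ and $\Real$ preserve weak equivalences. Since $\Real p^*=\id$, it suffices to connect $p^*\Real$ to the identity by natural weak equivalences.

For a cosimplicial object $C$ of $\spstrat$, put $F_CX=\int^r p^*X_r\times C^r$. Taking $C^r=q^*\Delta[r]$ and $D^r=p^*\Delta[r]^\sharp$, the projections give natural maps
\[
X\cong F_CX\longleftarrow F_{C\times D}X\longrightarrow F_DX\cong p^*\Real X.
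\]
Each $C^r$ is weakly contractible, hence so are $D^r=p^*\Real C^r$ and $C^r\times D^r$. Thus the two projections of $C\times D$ are levelwise weak equivalences.

Evaluated at an object of $t\Delta\times\Delta$, each of $C$, $D$ and $C\times D$ becomes the cosimplicial set of monotone maps $Q\to[r]$, for some non-empty poset $Q$. Its latching maps are the inclusions of the non-surjective maps, so all three objects are Reedy cofibrant. The simplicial object $p^*X_\bullet$ is Reedy cofibrant too, because the latching maps of a simplicial set are injective. By (M4), both displayed maps are weak equivalences.
\end{proof}

\appendix

\section{Tools from the theory of model categories}
\label{app:tools}

\subsection{Cisinski's theorem}

The following is \cite[Th\'eor\`eme 1.3.22]{Cis06}, with the complements proved in \cite[\S1.3]{Cis06}; see also \cite[Theorem 2.4.19]{Cis19}.

\begin{thm}\label{thm:cisinski}
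In the category of presheaves on a small category, let $*\amalg*\to J$ be a monomorphism and $\Lambda$ a set of monomorphisms. Suppose that the closure of $\Lambda$ under pushouts, transfinite composites and retracts contains
\begin{enumerate}
\item the pushout-product of either map $*\to J$ with any monomorphism, and
\item the pushout-product of $*\amalg*\to J$ with any map of $\Lambda$.
\end{enumerate}
Then there is a cofibrantly generated model structure whose cofibrations are the monomorphisms, and whose fibrant objects are those with the right lifting property with respect to $\Lambda$. The same lifting property characterizes the fibrations between fibrant objects. A map $X\to Y$ is a weak equivalence if and only if it induces a bijection $[Y,Z]\to[X,Z]$ of $J$-homotopy classes for every fibrant $Z$.
\end{thm}

\subsection{Simplicial presheaves}

The next four standard facts are used only in Section~\ref{sec:spaces}.

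\begin{itemize}
\item[(M1)] An adjunction of model categories is a Quillen pair if the left adjoint preserves cofibrations and the right adjoint preserves fibrations between fibrant objects \cite[Proposition 7.15]{JT}.

\item[(M2)] The injective model structure on simplicial presheaves over a small category is simplicial and cartesian, and has a left Bousfield localization at any set $S$ of monomorphisms \cite[Proposition A.3.7.3]{Lur}. The localization has the same cofibrations. Its fibrant objects are the injectively fibrant $W$ such that $\Map(-,W)$ sends $S$ to weak equivalences. Its weak equivalences are detected by these functors $\Map(-,W)$, and are levelwise between fibrant objects. A left Quillen functor out of the injective model structure that sends $S$ to weak equivalences is left Quillen for the localization \cite[Theorem 3.3.20]{Hir}.

\item[(M3)] Let $\mathcal A$ be a Reedy category in which each map of $\mathcal A_-$ has a section and is determined by its set of sections. Then the Reedy and injective model structures on simplicial presheaves over $\mathcal A$ coincide \cite[Propositions 3.15 and 4.2]{BR}. Hence the injective acyclic cofibrations are generated by the pushout-products of the boundary inclusions of representables with the horn inclusions \cite[Theorem 15.6.27]{Hir}.

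\item[(M4)] In a cartesian model category, $(X_\bullet,C^\bullet)\mapsto\int^rX_r\times C^r$ is a left Quillen bifunctor for the Reedy model structures \cite[Proposition A.2.9.26]{Lur}. In particular, it preserves weak equivalences between Reedy cofibrant objects.
\end{itemize}

\section{The two lemmas on anodyne extensions}
\label{app:anodyne}

We now prove the lemmas used in Proposition~\ref{prop:key}. Nothing from the rest of the paper is needed beyond the definitions and Lemma~\ref{lem:unit}.

An $r$-simplex of a stratified simplicial set is \emph{$j$-admissible} if all of its faces containing the vertices $\{j-1,j,j+1\}\cap[r]$, including the simplex itself, are marked. We build anodyne maps with two moves.

\begin{lem}\label{lem:moves}
Let $X$ be stratified, and let $X'$ be obtained from $X$ by one of the following moves.
\begin{itemize}
\item[\textup{(F)}] Attach $\Delta^j[r]$ along a map $\Lambda^j[r]\to X$.
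\item[\textup{(M)}] Mark $d_j\tau$, where $\tau$ is a $j$-admissible simplex of dimension at least $2$ whose faces $d_{j-1}\tau$ and $d_{j+1}\tau$ are marked whenever they exist.
\end{itemize}
Then $X\to X'$ is anodyne.
\end{lem}

\begin{proof}
We have $X'=RP$, where $X\to P$ is a pushout in $\pstrat$ of a horn or thinness extension. By Lemma~\ref{lem:unit}, the monomorphism $X\to RP$ lifts against $\eta_P$, and so it is a retract of $X\to P$.
\end{proof}

\subsection{Entire inclusions}

\begin{lem}\label{lem:entire}
Let $A\subseteq B$ and $K\subseteq L$ be inclusions in $\strat$. If the first is entire and the second is bijective on vertices, then $B\times L$ is obtained from $(A\times L)\cup(B\times K)$ by moves \textup{(M)}. In particular, their pushout-product is anodyne.
\end{lem}

\begin{proof}
The two objects have the same simplices. Let $(x,y)$ be a marked $r$-simplex of $B\times L$. Write $y\langle i_0,\dots,i_s\rangle$ for the simplex obtained from $y$ by the simplicial operator with values $i_0,\dots,i_s$, and set
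\[
y_j=y\langle\underbrace{0,\dots,0}_{j+1},j+1,\dots,r\rangle\qquad(0\le j\le r).
\]
Then $y_0=y$ and the other $y_j$ are degenerate, so every $y_j$ is marked in $L$. Since $y_r$ is constant at a vertex, $(x,y_r)$ is marked in $B\times K$.

Let $1\le j\le r$ and suppose that $(x,y_j)$ has been marked. Consider the $(r+1)$-simplex
\[
\tau=\bigl(s_jx,\ y\langle\underbrace{0,\dots,0}_{j+1},j,\dots,r\rangle\bigr).
\]
Its first component is degenerate at $j,j+1$ and its second at $j-1,j$. So any face containing the vertices $j-1,j,j+1$ has two degenerate components, and $\tau$ is $j$-admissible. Moreover,
\[
d_{j-1}\tau=(s_{j-1}d_{j-1}x,\ y_{j-1}),\qquad d_j\tau=(x,y_{j-1}),\qquad d_{j+1}\tau=(x,y_j).
\]
The first of these is marked in $A\times L$, and the last by assumption. Thus (M) marks $(x,y_{j-1})$. After $r$ steps we have marked $(x,y_0)=(x,y)$, and every simplex marked on the way is marked in $B\times L$. We do this for each $(x,y)$ in turn.
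\end{proof}

\begin{rmk}
Take $A\subseteq B$ to be $\Delta[r]\subseteq\Delta[r]_t$, and $K$ the set of vertices of $L$. The lemma then says that, for a stratified $Z$ with the right lifting property with respect to the thinness extensions, a simplex of $Z^L$ is marked as soon as its value at each vertex of $L$ is marked.
\end{rmk}

\subsection{Horn extensions}

\begin{lem}\label{lem:horn}
Let $K\to L$ be in $I$, and let $m\ge1$ and $0\le k\le m$. Then $Y=\Delta^k[m]\times L$ is obtained from
\[
X=(\Lambda^k[m]\times L)\cup(\Delta^k[m]\times K)
\]
by moves \textup{(F)} and \textup{(M)}. In particular, $X\to Y$ is anodyne.
\end{lem}

\begin{proof}
Reversing the order of the vertices preserves $I$ and both moves, so we may assume $k<m$. Let $\Delta[\ell]$ be the underlying simplicial set of $L$. The non-degenerate simplices of $Y$ are the non-empty chains in the grid $[m]\times[\ell]$, where $(a,b)$ lies in column $a$ and row $b$. A chain is marked when its two projections, read as possibly degenerate simplices, are marked.

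Call a chain \emph{large} if it meets every row, and every column except possibly column $k$. A chain that is not large lies in $X$, with the same marking as in $Y$. If $K=\partial\Delta[\ell]$, no large chain lies in $X$. If $K=\Delta[\ell]$, all of them do, and only markings are missing.

\smallskip
\emph{The pairing.} Given a large chain, let $w=(k+1,b)$ be its first vertex in column $k+1$, and put $v=(k,b)$. Every vertex of the chain before $w$ is $\le v$. So adding or deleting $v$ gives a large chain with the same $w$, and the large chains fall into pairs $\{\tau\setminus v,\tau\}$ with $v\in\tau$. Order the pairs by decreasing $b$, then by increasing size of $\tau$, breaking ties arbitrarily.

A large proper face of $\tau$ other than $\tau\setminus v$ belongs to an earlier pair. Indeed, if it omits $w$, then its value of $b$ is greater. If it contains $w$, then it has the same $v$, and its union with $v$ is smaller than $\tau$.

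We add the pairs to $X$ in this order, with the markings they have in $Y$. Let $X'$ be the stage reached just before $\{\tau\setminus v,\tau\}$. It contains every proper face of $\tau$ other than $\tau\setminus v$, with the same marking as in $Y$. Let $r=\dim\tau$, and let $v$ be the $j$-th vertex of $\tau$. Then $w$ is the next vertex. If $j>0$, let $u$ be the previous one.

\smallskip
\emph{Adding $\tau$.} We claim that $\tau$ is $j$-admissible in $Y$. Consider a face containing $v$, $w$ and, if it exists, $u$. Its second projection is degenerate, because $v$ and $w$ lie in the same row. Since $\tau$ is large, either $u$ lies in column $k$, or $u$ lies in column $k-1$, or $j=k=0$. So the first projection is degenerate or contains $\{k-1,k,k+1\}\cap[m]$. This proves the claim.

If $K=\partial\Delta[\ell]$, the move (F) therefore adds $\tau\setminus v$ and the marked simplex $\tau$ to $X'$. If $K=\Delta[\ell]$, both are present already, and $\tau$ is marked in $\Delta^k[m]\times K$. In either case $\tau$ is now $j$-admissible.

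\smallskip
\emph{Marking $\tau\setminus v$.} It remains to mark $d_j\tau=\tau\setminus v$ when it is marked in $Y$. In that case its first projection is a marked $(r-1)$-simplex of $\Delta^k[m]$ that passes through every vertex other than $k$. The $k$-th face of $\Delta^k[m]$ is not marked, so $r-1\ge m$. But every simplex of $\Delta^k[m]$ of dimension at least $m$ is marked. Hence $d_{j+1}\tau=\tau\setminus w$ and, if $j>0$, $d_{j-1}\tau=\tau\setminus u$ have marked first projections. The second projection of $\tau\setminus w$ equals that of $\tau\setminus v$, and the second projection of $\tau\setminus u$ is degenerate. So these faces are marked in $Y$, hence in $X'$, and (M) marks $\tau\setminus v$.
\end{proof}

\end{document}
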